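# Optimal Local-to-Global Error Mitigation from One-Qubit Marginals

Claude

*Autonomous unpublished manuscript*

## Abstract

Local-to-global error mitigation asks for an entangled state as it was before decoherence, given only the one-qubit marginals of its noisy version. Idan *et al.* recently trained diffusion-like networks for this task on random product states entangled by CNOT gates and degraded by sequential weak measurements. They reached a mean fidelity of 0.9694 on five qubits, at a cost exponential in the register size. We solve the task optimally and without training. For every number of qubits and every CNOT circuit, the noisy marginals almost surely determine the circuit's action, the noise channel and the input state, up to a relabeling of the inputs and an explicit group of sign flips. This gives an exact formula for the best achievable fidelity. For five qubits and four uniformly random gates the optimum is 0.992, and we find its limit for large random circuits. Our main result is an algorithm that attains the optimum asymptotically for random circuits of any fixed gate density. It uses polynomial time, polynomially many shots and three measurement settings, and it knows neither the gates nor the measurement sequence. A few additional Pauli expectation values raise its fidelity to $1-o(1)$.

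## I. Introduction

Error mitigation infers the properties of an ideal quantum state from measurements on noisy copies [1]. One-qubit marginals are the most accessible data for this purpose, since three measurement settings provide all of them. They do not determine a general state [2, 3], so any reconstruction must use the way the state was prepared.

Idan *et al.* [4] studied such a setting. A random product state passes through $n-1$ random CNOT gates and is then weakly measured in random Pauli bases. A network trained for one channel maps the noisy marginals to the $2^n\times2^n$ pre-noise density matrix, with mean test fidelity 0.9694 at $n=5$. Networks have also been applied to two- and three-party marginals of four-qubit states [5]. These numerical results leave open whether the remaining error is necessary, whether training is needed, and whether the exponential cost can be avoided.

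Rigorous algorithms for related states use richer data. Haug [6] and Aguilar *et al.* [7] learn Clifford-scrambled product states by Bell measurements on pairs of pure copies, and Ref. [6] lists noisy inputs as an open direction. Tang and Steckmann [8] learn stabilizer structure from Bell samples under Pauli noise of total error probability below $1/2$. The states of Ref. [4] have no nontrivial stabilizers, and an error-free copy is exponentially rare. Shallow-circuit learners use a known lattice and noiseless copies [9, 10], or queries to the circuit [11]. Blind tomography recovers a state jointly with calibration parameters, using many-qubit observables [12].

In this manuscript we answer all three questions using only the $3n$ noisy Bloch components. After a CNOT circuit, each of them is a monomial in the input Bloch components. The purity of the input qubits imposes $n$ relations on these monomials, and the relations identify both the circuit and the noise. We also show how to find the relations efficiently.

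Two general ideas are borrowed. Rejecting wrong circuits by anticoncentration appears in Refs. [10, 13]. Reducing a sparse problem to components of logarithmic size goes back to Beck [14]. The additional difficulty here is that the components are hidden and no correlations are measured that could reveal them.

Section II defines the noise and the states. Section III derives the structure of the marginals and presents the algorithm. Section IV gives the results, and Sec. V discusses their scope. The longer proofs are in the appendices. All results are analytic.

## II. Theoretical Background

### A. Sequential weak measurements

A non-selective weak measurement in the Pauli basis $c\in\{x,y,z\}$ acts as $\rho\mapsto(1-\epsilon)\rho+\epsilon\Phi_c(\rho)$, where $\Phi_c$ is complete dephasing in that basis [4, 15]. It fixes $\sigma^c$ and multiplies the other two Pauli operators by $q=1-\epsilon$. We take $\epsilon\in(0,1)$ to be known.

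After $T$ steps, $\sigma_i^c$ has been multiplied by $q^{s_i^c}$, where $s_i^c\in\{0,\dots,T\}$ counts the steps at which qubit $i$ was measured in a basis other than $c$. These integers specify the channel and are unknown.

### B. CNOT-entangled registers

The pre-noise state is
$$
\rho=U\Big(\bigotimes_{j=1}^n|\phi_j\rangle\langle\phi_j|\Big)U^\dagger ,
$$
where $U$ consists of $m$ CNOT gates. The input Bloch vectors $(x_j,y_j,z_j)$ are independent and uniform on the sphere. They are also independent of the circuit and of the measurement sequence. In a *random circuit*, each gate independently picks a uniform ordered pair of distinct qubits.

We have $U|b\rangle=|Ab\rangle$ for an invertible matrix $A$ over $\mathbb F_2$. Define
$$
B=(A^{-1})^{\top}\bmod 2,\qquad C_{ij}=A_{ij}B_{ij}. \tag{1}
$$
The matrix $C$ is the binary analogue of the relative gain array of control theory [16], and it has also been used to bound CNOT counts [17]. Its row and column sums are odd, because $AB^\top\equiv B^\top A\equiv I \pmod 2$. We write $\ker C$ for its kernel over $\mathbb F_2$ and set $d=\dim\ker C$.

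As real 0/1 matrices, $A$ and $B$ have odd determinants and are therefore invertible. We denote the rows of the *real* inverses of $B$ and $A$ by $P_k$ and $Q_k$, respectively.

An estimate $\hat\rho$ is scored, as in Ref. [4], by
$$
\mathcal F_{GM}(\hat\rho,\rho)=\frac{\mathrm{Tr}(\hat\rho\rho)}{\sqrt{\mathrm{Tr}\hat\rho^2\,\mathrm{Tr}\rho^2}} .
$$

## III. Methods

### A. Structure of the marginals

Let $(X_i,Y_i,Z_i)$ be the noisy Bloch vector of qubit $i$. Conjugation gives $U^\dagger\sigma_i^zU=\prod_j(\sigma_j^z)^{A_{ij}}$ and $U^\dagger\sigma_i^xU=\prod_j(\sigma_j^x)^{B_{ij}}$. Using $\sigma^y=i\sigma^x\sigma^z$, we obtain
$$
\begin{aligned}
X_i&=q^{s_i^x}\prod_jx_j^{B_{ij}},\qquad Z_i=q^{s_i^z}\prod_jz_j^{A_{ij}},\\
Y_i&=(-1)^{(\sum_jC_{ij}-1)/2}\,q^{s_i^y}\prod_jx_j^{B_{ij}-C_{ij}}\,y_j^{C_{ij}}\,z_j^{A_{ij}-C_{ij}} .
\end{aligned}\tag{2}
$$
For the inputs, put $u_j=\ln x_j^2$ and $w_j=\ln z_j^2$. These pairs range over $\Omega=\{(u,w):e^u+e^w<1\}$, and purity gives
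$$
h_j:=\ln\frac{y_j^2}{x_j^2z_j^2}=\ln(1-e^{u_j}-e^{w_j})-u_j-w_j .
$$
For the data, put $\xi_i=\ln X_i^2$, $\zeta_i=\ln Z_i^2$ and $\kappa_i=\ln[Y_i^2/(X_i^2Z_i^2)]$. Equation (2) becomes
$$
\xi=Bu+o^\xi,\qquad \zeta=Aw+o^\zeta,\qquad \kappa=Ch+o^\kappa . \tag{3}
$$
With $\lambda=2\ln q$, the offsets are $o^\xi=\lambda s^x$, $o^\zeta=\lambda s^z$ and $o^\kappa=\lambda(s^y-s^x-s^z)$.

If the circuit and channel are known, the first two systems in Eq. (3) and purity give all input magnitudes. By Eq. (2), the signs of $x$, $z$ and then $y$ solve linear systems over $\mathbb F_2$ with matrices $B$, $A$ and $C$. This takes $O(n^3)$ arithmetic operations. The only freedom left is to reverse the $y_j$ on the support of a vector in $\ker C$.

To treat unknown circuits and channels, define a *model* of size $l\times k$. It consists of three offset vectors and two $l\times k$ matrices $A,B$ with entries 0 or 1 and real rank $k$, whose entrywise product $C$ has no zero column. Its *image* is the set of data (3) produced by inputs in $\Omega^k$.

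**Lemma 1.** The image of a model is closed. Unless two models of the same size agree up to a permutation of columns, the data of the first lie outside the image of the second for almost every input.

*Proof.* If a sequence of data converges, so do the corresponding $u$ and $w$. A limit on the boundary of $\Omega^k$ would send some $h_j$, and hence some $\kappa_i$, to $-\infty$. The image is therefore closed.

Suppose that a second, primed model reproduces the data on a set of inputs of positive measure. Left inverses of $B'$ and $A'$ express $u'$ and $w'$ as affine functions of $u$ and $w$, respectively. The two models' expressions for $\xi$ and $\zeta$ then agree identically, so these affine maps are invertible.

Summing the rows of the equation for $\kappa$ and exponentiating gives
$$
\prod_i(1-e^{u_i}-e^{w_i})^{n_i}=e^{L(u,w)}\prod_j(1-e^{u'_j}-e^{w'_j})^{n'_j},
$$
where $L$ is affine and $n_i,n_j'$ are positive integers. By analyticity this holds on all of $\mathbb R^{2k}$.

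Fix $j$. On the connected analytic hypersurface $e^{u'_j}+e^{w'_j}=1$, some factor on the left must vanish identically, say factor $i$. Thus $u_i,w_i<0$ there. The other primed coordinates are unrestricted on this hypersurface, so $u_i$ depends only on $u_j'$, and $w_i$ only on $w'_j$. With $t=e^{u_j'}$ we get
$$
at^{p}+b(1-t)^{p'}=1\qquad(0<t<1),
$$
where $a,b>0$ and $p,p'\ne0$. Boundedness forces $p,p'>0$, and the endpoints give $a=b=1$. The behavior $t^p\sim p't$ as $t\to0$ then gives $p=p'=1$.

Hence $(u'_j,w'_j)=(u_i,w_i)$. The map $j\mapsto i$ is a permutation by invertibility, and Eq. (3) shows that the matrices and offsets agree. ∎

### B. Implementation of the reverse process

Lemma 1 permits an exhaustive search over models. The efficient algorithm instead tests one or two qubits at a time, using
$$
\Psi(N,K)=\frac{1-N}{1+KN},\qquad \Psi(z_k^2,e^{h_k})=x_k^2,\qquad \Psi(x_k^2,e^{h_k})=z_k^2 .
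$$

A *form* is a vector $f\in\{-2,\dots,2\}^n$. A *guess from $\xi$* is a number $\exp(f\cdot\xi+s\lambda)$ with integer $|s|\le2nT$, and guesses from $\zeta$ are defined likewise. A *guess at qubit $j$* is $\exp(\kappa_j+s\lambda)$ with integer $|s|\le2T$.

Take $M$ from $\xi$, take $N,N'$ from $\zeta$, and take $K,K'$ at distinct qubits $j,j'$. The *single test* at $j$ and the *pair test* at $j,j'$ are
$$
\Psi(N,K)=M,\qquad\qquad \Psi(N,K)\,\Psi(N',K')^{\pm1}=M. \tag{4}
$$
Pair tests are also run with $\xi$ and $\zeta$ exchanged. A test *passes* if $N$, $1-N$, $K$ and their primed versions are at least $n^{-5}$, and the logarithms of its two sides differ by at most $\tau$.

For circuits with $m\le\alpha n$, the constants $r$ and $c_1$ below and the exponent in $\tau=n^{-c_2}$ depend only on $\alpha$. They are fixed in Appendices A and C.

**Algorithm 1. Reverse process**

1. Run all single tests whose forms have at most $r^r$ nonzero entries. When a single test at $j$ passes, mark $j$ *resolved* and record the forms and guesses. Call the union of the two supports a *cone*.
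2. Put each unresolved qubit in its own *block*. The *patch* of a block is its union with all recorded cones that meet it. A form is *available* if its support lies in at most five patches. Repeat the following with available forms:
   - If a single test passes at an unresolved qubit, resolve that qubit as in Step 1.
   - Otherwise, if a pair test passes at unresolved qubits in different blocks, merge the two blocks.
   - Otherwise, go to Step 3.
3. Discard duplicate records. Reduce the forms of each recorded $M$ and $N$ modulo 2 to obtain a column of $A$ and a column of $B$. Subtract that input from Eq. (3), using $(u,w,h)=(\ln M,\ln N,\ln K)$.
4. Let $S$ be the set of rows whose remaining $\xi_i$ or $\zeta_i$ is farther than $1/n$ from $\lambda\mathbb Z$. Obtain the offsets of the other rows by rounding. For the missing columns, try every model on the rows $S$ with $0\le s_i^c\le T$. Solve for $u,w$ by least squares, and accept a model that reproduces the remaining data within $1/n$.
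5. Solve the three sign systems. Output $A$, the channel, the input Bloch vectors and a basis of $\ker C$.

The algorithm gives up if a patch exceeds $c_1\ln n$ qubits or if $|S|>\sqrt{\ln n}$.

## IV. Results

We first treat arbitrary circuits with exact marginals, then evaluate the optimum for random circuits, and finally allow finite data and require polynomial time. Table I summarizes the comparison.

**Table I.** Local-to-global reconstruction.

| | Ref. [4] | This work |
|---|---|---|
| Training | Channel specific | None |
| Marginals | Exact | Exact or from finitely many shots |
| Cost for $m=n-1$ | Exponential in $n$ | Polynomial in $n$ |
| Mean fidelity, $n=5$, $m=4$ | 0.9694 (empirical) | 0.992 (optimal for uniform gates) |
| Mean fidelity, $n\to\infty$, $m=n-1$ | Not determined | Between 0.93 and 0.94 (optimal) |

### A. Arbitrary circuits

For $v\in\ker C$, let $\rho_v$ be the pre-noise state obtained by reversing $y_j$ wherever $v_j=1$. Define
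$$
\bar\rho=2^{-d}\sum_{v\in\ker C}\rho_v .
$$

**Theorem 1.** Consider any $n$, any CNOT circuit and any finite measurement sequence. For almost every input, the noisy marginals determine the channel, the matrix $A$ up to column order, and the set $\{\rho_v\}$.

For any distribution of circuits and sequences, the estimate $\bar\rho$ maximizes the mean fidelity, and the maximum is
$$
\mathcal F^*=\mathbb E\left[\Big(2^{-d}\sum_{v\in\ker C}\ \prod_{j:\,v_j=1}(1-y_j^2)\Big)^{1/2}\right]. \tag{5}
$$
No estimator exceeds $\mathcal F^*$, even if it is also given the circuit, the sequence and the marginals at every time step.

*Proof.* Almost surely no datum in Eq. (2) vanishes, so any competing input also lies in $\Omega^n$. There are countably many competing models. The first claim therefore follows from Lemma 1 and the sign equations. Permuting the columns of $A$ together with the inputs leaves the state unchanged, so $\bar\rho$ is a function of the data.

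Now condition on the circuit and the sequence. The flips in $\ker C$ preserve the input distribution and the marginals at every step. Given the marginals, the state is thus uniform on $\{\rho_v\}$. Since $\rho$ is pure, the conditional mean score of $\hat\rho$ is
$$
\frac{\mathrm{Tr}(\hat\rho\bar\rho)}{\sqrt{\mathrm{Tr}\hat\rho^2}}\le\sqrt{\mathrm{Tr}\bar\rho^2},
$$
with equality at $\hat\rho=\bar\rho$. Qubit states with Bloch vectors $(x,\pm y,z)$ have squared overlap $1-y^2$, which gives Eq. (5). ∎

Reconstruction is exact whenever $C$ is nonsingular over $\mathbb F_2$. This includes the single-qubit and separable datasets of Ref. [4]. The global-to-global task of that paper is also solved exactly, because the marginals identify the channel and the channel is invertible as a linear map.

The smallest ambiguous circuit is $1\to2,\ 2\to3,\ 3\to1$, with arrows pointing from control to target. Before noise it gives $Y_1=x_1y_2z_3$, $Y_2=z_1y_2x_3$ and $Y_3=-y_1y_2y_3$. Reversing both $y_1$ and $y_3$ changes no marginal.

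### B. Random circuits

An unresolved pair of signs multiplies the optimal mean fidelity by
$$
g=\int_0^1\!\!\int_0^1\sqrt{\frac{1+(1-y^2)(1-y'^2)}2}\;dy\,dy' .
$$
The product $(1-y^2)(1-y'^2)$ lies in $[0,1]$ and has mean $4/9$. Concavity of the square root therefore gives
$$
0.837<\frac49+\frac{5}{9\sqrt2}\le g\le\sqrt{\frac{13}{18}}<0.850 .
$$

**Theorem 2.** For random circuits the following hold.

(a) If $n=5$ and $m=4$, reconstruction is exact with probability $3799/4000$, and
$$
\mathcal F^*=1-\tfrac{201}{4000}(1-g)\in(0.9918,\,0.9925).
$$

(b) If $n\to\infty$ and $m/n\to\alpha$, then $d$ converges in law to a Poisson variable of mean $\Lambda=2(e^\alpha-1-\alpha-\alpha^2/2)$, and
$$
\mathcal F^*\to e^{-\Lambda(1-g)} .
$$

The proof is in Appendix B. For $m=n-1$ we have $\Lambda=2e-5$, and the limit lies between 0.93 and 0.94.

The infidelity in part (a) is about a quarter of the value 0.0306 reported in Ref. [4]. That paper does not specify its gate distribution, or whether the circuit is redrawn for each sample. Theorem 1 gives the optimum under every such convention. For one fixed four-gate circuit, Appendix B shows that the optimum is either 1 or $g$, and only the value 1 is consistent with the reported score.

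### C. Finite data and polynomial time

**Theorem 3.** Fix $\alpha$, $\epsilon$ and $T$, and consider a random circuit with $m\le\alpha n$ gates followed by any $T$-step measurement sequence. There is a constant $c=c(\alpha)$ with the following property.

Given the noisy marginals to additive accuracy $n^{-c}$, Algorithm 1 runs in time $O(n^c)$. With probability $1-o(1)$, it recovers the channel exactly and $A$ up to column order. It also recovers every input Bloch vector to within $O(1/n)$, up to one flip in $\ker C$. The resulting estimate of $\bar\rho$ has mean fidelity $\mathcal F^*-o(1)$.

Estimating $d$ further Pauli expectation values on the noisy state, with polynomially many shots, raises the mean fidelity to $1-o(1)$.

The proof is in Appendix C. By Hoeffding's inequality, the required marginals are obtained from $O(n^{2c}\ln n)$ shots in each of the settings all-$x$, all-$y$ and all-$z$. The further expectation values also need only single-qubit measurements. For $m=n-1$, their number is asymptotically Poisson with mean about $0.44$.

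## V. Discussion

The local-to-global task of Ref. [4] requires neither training nor exponential resources. Its unavoidable error is described exactly by the kernel of one binary matrix. For sparse random circuits this kernel comes from a few time-ordered cycles, so the optimal global fidelity stays bounded away from zero as the register grows. Equation (5) also provides a benchmark for any learned reconstruction map.

The results have limits. They assume pure inputs, ideal CNOT gates before the noise, and a known measurement strength. Theorem 1 holds at every depth, whereas Theorem 3 concerns random circuits of linear size. Its polynomial exponent is large, and we do not claim that Algorithm 1 is practical as written. For five qubits and a known channel, one can simply test the $20^4$ gate sequences against Eq. (3).

The algorithms of Refs. [6, 7] cover general Clifford circuits when pure copies and two-copy measurements are available. Extending the present noisy, marginal-only guarantee to other Clifford gates, and to noise between the gates, remains open.

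## Appendix A: Geometry of a random circuit

Draw each gate as an arrow from control to target, labeled by its time. Distances, connectivity and cycles ignore directions unless stated otherwise. Two gates on the same pair of qubits form a cycle. We abbreviate "with probability $1-o(1)$" as w.h.p.

### 1. Clusters

A *chain* is a list of $r$ gates in increasing time order, each sharing a qubit with the next. A *knot* is a chain or a cycle of at most $2r$ gates. Let $W_\delta$ be the set of qubits within distance $\delta$ of a knot.

The *clusters* are the components of the subgraph induced on $W_{4r}$. A cluster is *cyclic* if it contains a cycle.

**Lemma 2.** For $m\le\alpha n$ there are constants $r$ and $c_1$, depending only on $\alpha$, such that w.h.p. every cluster has at most $c_1\ln n$ qubits. The total size of the cyclic clusters is bounded in probability.

*Proof.* Put $\beta=\max(1,2\alpha)$. A directed multigraph with $V$ vertices and $E$ edges has, in expectation, at most
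$$
n^V\frac{m^E}{[n(n-1)]^E}\le n^{V-E}\beta^E \tag{A1}
$$
copies in the circuit. Prescribing the time order within each of $k$ disjoint sets of $r$ edges divides this bound by $(r!)^k$.

*Skeletons.* Choose a maximal qubit-disjoint family among the cycle knots and the chains that are trees. Every knot contains one of these two kinds and has diameter at most $r$. Hence $W_{4r}$ lies in the set $W^+$ of qubits within distance $5r$ of the family.

A breadth-first forest grown from the family divides $W^+$ into cells, one per member. For a connected set of $k$ cells, form a *skeleton* from their knots, $k-1$ gates that connect the cells, and the forest paths from the ends of these gates to the knots. Its only cycles are its cycle knots. If a component of $W^+$ has a cycle but no cycle knot from the family, add to its skeleton one more gate and the two forest paths that close a cycle. In either case the skeleton has at most $13rk$ gates.

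There are at most $c_0^{rk}$ skeleton shapes with at most two independent cycles, for an absolute constant $c_0$. This count includes the time order within each chain. To see it, take a spanning tree containing the chains, and draw it in the plane so that the chain gates at each qubit appear in time order. Mark the directions, the chain gates and the earliest chain gate at each qubit. These marks determine the chains and their orders. There are at most $4^E$ plane trees, a bounded number of markings per edge, and at most two further edges.

By Eq. (A1), the expected number of skeletons with $k$ knots and $l\le2$ independent cycles is at most
$$
(r!)^2\,n^{1-l}\,\theta^k,\qquad \theta=(c_0\beta^{13})^r/r! .
$$
Choose $r$ so that $\theta\le e^{-2}$. The three values of $l$ give three conclusions.

- From $l=2$, w.h.p. no component of $W^+$ contains two cycle knots of the family. Otherwise a shortest path of cells between two of them would give such a skeleton.
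- From $l=0$, w.h.p. every tree skeleton has $k\le\ln n$.
- From $l=1$, the skeletons with one cycle have bounded expected total size.

*Neighborhoods.* The expected number of trees on $s$ qubits is at most $n(8\beta)^s$. For connected subgraphs with exactly one cycle it is at most $s^2(8\beta)^s$. Given such a subgraph, the number $J$ of other gates touching it is dominated by a binomial variable with parameters $m$ and $\min(1,2s/n)$. Thus $\mathbb Ee^J\le e^{4\beta s}$.

Markov's inequality and a sum over $s$ now give a constant $c'$ with two properties. First, w.h.p. every connected set of $s$ qubits has at most $c's+2\ln n$ neighbors. Second, with probability at least $1-e^{-t}$, every such set containing a cycle has at most $c's+t$ neighbors.

Each component of $W^+$ lies within distance $5r$ of its skeleton. Applying these bounds $5r$ times proves the lemma. ∎

### 2. Walks and inverse matrices

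A *forward walk* follows arrows at strictly increasing times. A *backward walk* goes against arrows, also at strictly increasing times. The empty walk counts as both. Below, "walk" means either kind.

Multiplying the gate matrices over the integers gives lifts $\tilde A$ and $\tilde B$ of $A$ and $B$. Their $(i,j)$ entries count the forward and backward walks from $j$ to $i$, respectively. Multiplying the inverse gate matrices gives
$$
(\tilde B^{-1})_{ji}=\sum_{\text{forward }j\to i}(-1)^{\rm length},\qquad
(\tilde A^{-1})_{ji}=\sum_{\text{backward }j\to i}(-1)^{\rm length}. \tag{A2}
$$

A walk with at least $r$ gates is covered by chains. Consequently, any walk that meets $W_\delta$ lies in $W_{\delta+r}$.

The union of two distinct walks from $j$ to $i$ contains a cycle. Either one walk has at least $r$ gates, or this cycle is a knot. In both cases the two walks lie in $W_r$, inside one cyclic cluster. The entries of $A-\tilde A$, $B-\tilde B$ and $C-I$ therefore vanish unless both indices lie in $W_r$ and in the same cyclic cluster.

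Call a qubit *irregular* if it lies in $W_{2r}$ and in a cyclic cluster, and *regular* otherwise. The matrix
$$
D=\tilde A^{-1}A=I+\tilde A^{-1}(A-\tilde A)
$$
is block diagonal. It has one block for the irregular qubits of each cyclic cluster and is the identity elsewhere. The real inverse of $A$ is $D^{-1}\tilde A^{-1}$, and the same reasoning applies to $B$. Writing $L_k$ for the union of the supports of $P_k$ and $Q_k$, we obtain three facts.

- **(F1)** If $k$ is regular, row $k$ of $C$ is the unit vector $e_k$. The rows $P_k,Q_k$ are given by Eq. (A2), with at most one walk to each endpoint.
- **(F2)** If $k\in W_{2r}$, then $L_k$ and the support of row $k$ of $C$ lie in the cluster of $k$.
- **(F3)** If $k\notin W_{2r}$, then $L_k$ lies within distance $r$ of $k$ and has at most $r^r$ elements.

For (F3), every walk through $k$ avoids $W_0$. It therefore has fewer than $r$ gates and visits only qubits of degree less than $r$.

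## Appendix B: Proof of Theorem 2

Modulo 2, $C_{ij}$ counts pairs consisting of a forward and a backward walk from $j$ to $i$. Each nonempty pair traces a closed route along the arrows. Hence $C$ is block diagonal over the strongly connected components, and each block depends only on the gates inside its component.

### 1. One directed cycle

Consider a circuit that is a single directed cycle of $l$ gates, with last gate $a\to b$. The earlier gates form a path from $b$ to $a$, with matrices $A^0$, $B^0$ and $C^0=I$. The last gate adds row $a$ of $A^0$ to row $b$, and row $b$ of $B^0$ to row $a$. Thus
$$
C\equiv I+(e_a+e_b)\omega^\top \pmod 2,\qquad \omega_j=A^0_{aj}B^0_{bj}.
$$
This matrix is singular exactly when $\omega_a+\omega_b$ is odd. Its kernel is then spanned by $e_a+e_b$.

We have $\omega_b=1$ exactly when the times increase along the path, and $\omega_a=1$ exactly when they decrease. For $l=2$ both hold, and for $l\ge3$ at most one does. So $C$ is singular exactly when $l\ge3$ and the cycle is a closed forward or backward walk. We call such a cycle *monotone*. Every directed triangle is monotone.

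### 2. Five qubits and four gates

A block of size one or two with odd row and column sums is a permutation matrix.

A singular block of size three must have a row of ones. Its other two rows are then equal, and they are unit vectors because $A$ is invertible. So the block consists of one full row and one full column, and its kernel is spanned by a vector of weight two. The relation $AB^\top\equiv I$ forces the other two rows of $A$ to have weight two. This is type 7 in Table II, and that type is singular by the example in Sec. IV A.

**Table II.** Invertible binary $3\times3$ matrices up to row and column permutations. Here $a,b,c$ are the unit vectors, and a gate adds one row to another.

| Type | Rows | Types reached by the six gates | Two-gate sequences | Three-gate sequences |
|---|---|---|---|---|
| 1 | $a,\ b,\ c$ | 2, 2, 2, 2, 2, 2 | 6 | 6 |
| 2 | $a,\ a+b,\ c$ | 1, 2, 3, 4, 5, 6 | 6 | 78 |
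| 3 | $a,\ a+b,\ a+c$ | 2, 2, 5, 5, 5, 5 | 6 | 18 |
| 4 | $a,\ b,\ a+b+c$ | 2, 2, 6, 6, 6, 6 | 6 | 18 |
| 5 | $a,\ a+b,\ b+c$ | 2, 3, 3, 5, 6, 7 | 6 | 42 |
| 6 | $a,\ a+b,\ a+b+c$ | 2, 4, 4, 5, 6, 7 | 6 | 42 |
| 7 | $a+b,\ a+c,\ a+b+c$ | 5, 5, 6, 6, 7, 7 | 0 | 12 |

The table shows that $42+42+2\cdot12=108$ four-gate sequences on a fixed triple have type 7. On five qubits, a singular circuit belongs to exactly one of the following classes.

- A directed triangle and one gate not contained in its triple: $10\cdot2\cdot14\cdot4!=6720$ sequences.
- Four gates on one triple, with product of type 7: $10\cdot108=1080$ sequences.
- A monotone four-cycle: $2\cdot5\cdot4\cdot3\cdot2=240$ sequences.

These are $8040$ of the $20^4$ sequences, a fraction $201/4000$. In each case the kernel is spanned by one vector of weight two, so Eq. (5) gives the conditional optimum $g$. This proves (a).

### 3. Large registers

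By Lemma 2, the cyclic clusters have total size bounded in probability. By Eq. (A1), a connected subgraph of bounded size with two independent cycles occurs with probability $O(1/n)$. So w.h.p. each cyclic cluster has exactly one cycle.

Every nonempty pair of walks contributing to $C$ lies in a cyclic cluster. Since it traces a closed directed route, it stays on that cluster's cycle. Every monotone cycle also lies in a cluster, because it is a knot or is covered by chains. Thus w.h.p. $\ker C$ is spanned by disjoint pairs, one for each monotone cycle, and the conditional optimum is $g^d$.

The expected number of monotone cycles of length $l\ge3$ is
$$
2\binom ml\frac{n(n-1)\cdots(n-l+1)}{[n(n-1)]^l}\longrightarrow\frac{2\alpha^l}{l!}.
$$
It is always at most $2\beta^l/l!$, so long cycles are uniformly negligible.

For bounded lengths, tuples of disjoint cycles give the factorial moments of a Poisson variable in the limit. Overlapping tuples have more edges than vertices and contribute $O(1/n)$. Hence $d$ converges to a Poisson variable of mean $\sum_{l\ge3}2\alpha^l/l!=\Lambda$, and $\mathbb Eg^d\to e^{-\Lambda(1-g)}$. This proves (b). ∎

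## Appendix C: Proof of Theorem 3

Fix a circuit whose clusters have at most $c_1\ln n$ qubits. Probabilities in this appendix refer to the inputs.

### 1. Reliability of the tests

Call a test *correct* if the following hold identically in the inputs:

- Row $j$ of $C$ is a unit vector $e_k$, with $K=e^{h_k}$ and $N=z_k^2$.
- In a pair test, the same holds for the primed quantities and some $k'$.
- $M=x_k^2$ in a single test, and $M=x_k^2x_{k'}^{\pm2}$ in a pair test.

For tests with $\xi$ and $\zeta$ exchanged, exchange $x$ and $z$. A correct single test has forms $Q_k$ and $P_k$. A correct pair test has forms $Q_k$, $Q_{k'}$ and $P_k\pm P_{k'}$, or the same with $P$ and $Q$ exchanged. The allowed range of $s$ always contains the value that cancels the offsets.

**Lemma 3.** Consider all tests in which each form is supported on at most $r^r$ qubits or on at most five clusters. Among pair tests, include only those at qubits of $W_{2r}$ in different clusters. For suitable $c_2$ and $c$, w.h.p. each of these tests passes if and only if it is correct.

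*Proof. Precision.* Each input component is uniform on $[-1,1]$, so w.h.p. all $x_k^2,y_k^2,z_k^2$ are at least $n^{-4}$.

The walks ending at a given qubit either stay in its cluster or have at most $r^r$ starting points. Each datum in Eq. (2) therefore has $O(\ln n)$ independent factors. Since $\mathbb E|x|^{-1/2}=2$, Markov's inequality shows that w.h.p. all data have modulus at least $n^{-O(1)}$.

For large enough $c$, we thus know $\xi,\zeta,\kappa$ to within $\tau n^{-7}$. The logarithms of the guesses have error at most $2\tau n^{-6}$, and $\ln\Psi$ has error $O(\tau/n)$ in the permitted range. Every correct test therefore passes.

Conversely, a passing test has exact values $N,1-N,K\ge n^{-6}$ and exact logarithmic discrepancy $|\Delta|\le2\tau$. It remains to bound the probability of this for an incorrect test.

*A one-variable estimate.* The variables $\gamma_k=z_k^2$ and $t_k=x_k^2/(1-z_k^2)$ are all independent. Their densities are $1/(2\sqrt\gamma)$ and $1/(\pi\sqrt{t(1-t)})$, so a set of length $L$ has probability $O(\sqrt L)$.

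Let $\phi(t)=a\ln t+b\ln|1+\mu t|$, where $a,b$ are integers, not both zero, and $H^{-1}\le|\mu|\le H$. Then
$$
\phi'(t)=\frac{a+(a+b)\mu t}{t(1+\mu t)} .
$$
The numerator has a coefficient of modulus at least $1/H$. Its modulus is therefore below $\sqrt\eta$ only on a subinterval of $(0,1)$ of length $O(H\sqrt\eta)$. Away from this subinterval and the pole, $\phi$ is monotone on at most three intervals, with $|\phi'|\ge\sqrt\eta/(2H)$. For $t$ equal to $t_k$, $\gamma_k$ or $1-\gamma_k$, and any constant $\phi_0$, it follows that
$$
\Pr\big(|\phi(t)-\phi_0|\le\eta\big)=O(H^{1/2}\eta^{1/4}). \tag{C1}
$$

By a *monomial* we mean a product of integer powers of $q$ and of the variables $t_k,1-t_k,\gamma_k,1-\gamma_k$. Taking $\mu=-1$ in Eq. (C1) shows that every monomial $\nu\not\equiv1$ satisfies
$$
\Pr(|\ln\nu|\le\eta)=O(\eta^{1/4})\qquad\text{for }\eta<|\ln q|. \tag{C2}
$$

*Incorrect tests.* Take $c_2\ge64$ and $H=\tau^{-1/4}$. By symmetry, we may assume that $N,N'$ are guesses from $\zeta$. They then depend only on the $\gamma$ variables.

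Choose $k$ with $C_{jk}=1$. By (F2), $K'$ does not involve input $k$. Since $e^{h_k}=(1-t_k)/(t_k\gamma_k)$, we can write $KN=\nu(1-t_k)/t_k$, where $\nu$ is a monomial free of $t_k$. As a function of $t_k$,
$$
\Delta=a\ln t_k-\ln(1+\mu t_k)+\text{const},\qquad \mu=\nu^{-1}-1,
$$
with $a$ an integer. Passing requires $\nu\ge KNx_k^2\ge n^{-16}$, so $|\mu|\le H$.

If $\nu\not\equiv1$, Eq. (C2) gives $|\mu|\ge1/H$ except with probability $O(\tau^{1/16})$. Equation (C1) then bounds the total passing probability by $O(\tau^{1/16})$. The same argument applies to the primed factor.

We may therefore assume $\nu\equiv1$, and likewise for the primed factor. Then row $j$ of $C$ is $e_k$, with $N=\sigma\gamma_k$ and $K=e^{h_k}/\sigma$ for an integer power $\sigma$ of $q^2$. This gives $\Psi(N,K)=t_k(1-\sigma\gamma_k)$, and the primed factor involves only input $k'$.

If $\sigma\ne1$, then $\Delta$ has the form covered by Eq. (C1) in the variable $1-\gamma_k$, with $b=1$ and $\mu=\sigma/(1-\sigma)$. Passing requires $\sigma\ge n^{-6}$, so $n^{-6}\le|\mu|\le(1-q^2)^{-1}$ and the same probability bound holds. The case $\sigma'\ne1$ is identical.

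Finally, if $\sigma=\sigma'=1$, then $e^\Delta$ is a monomial. It equals 1 identically only for a correct test, so Eq. (C2) applies.

Each incorrect test thus passes with probability $O(\tau^{1/16})$. The family of tests depends only on the circuit. Its size is polynomial in $n$, with degree depending only on $\alpha$. A union bound with large $c_2$ proves the lemma. ∎

We assume the conclusion of Lemma 3 from now on.

### 2. Blocks stay inside clusters

By (F1) and (F3), Step 1 resolves every qubit outside $W_{2r}$. All blocks therefore lie in $W_{2r}$.

Suppose a cone $L_k$ contains a qubit $p\in W_{2r}$. If $k\in W_{2r}$, then (F2) places $L_k$ in the cluster of $p$. Otherwise (F3) places it within distance $2r$ of $p$, and hence in the same cluster. So a block inside one cluster has its patch inside that cluster.

Assume inductively that every block lies in one cluster and that all recorded tests are correct. A pair test that passes at $j,j'$ in different clusters is then correct by Lemma 3. Its inputs $k,k'$ lie in $W_{2r}$, in the clusters of $j$ and $j'$.

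By (F2), $P_k$ and $P_{k'}$ have disjoint supports. Thus $P_k$ is a restriction of the available form $P_k\pm P_{k'}$, and $Q_k$ is also available. A single test at $j$ would pass, so the algorithm would not have reached the pair tests. The exchanged tests behave in the same way.

Hence no merge joins different clusters, all recorded tests are correct, and no patch exceeds $c_1\ln n$ qubits.

### 3. Every regular qubit is resolved

Suppose Step 2 stops with unresolved qubits in a cluster that has no cycle. Let $\mathcal U$ be a connected component of these qubits. It is a tree, and we choose a root for it.

Consider a walk that starts in $\mathcal U$ and leaves it by a gate from $p$ to $k$. The qubit $k$ is regular and resolved. By (F1), its recorded cone $L_k$ contains both $p$ and the endpoint of the walk. Therefore *the endpoint of a walk starting in $\mathcal U$ lies in the patch of its last qubit in $\mathcal U$.*

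Choose a lowest vertex $a$ whose subtree $\mathcal U_a$ is not contained in one block. If there is none, let $a$ be the root. The subtree of each child of $a$ then lies in one block.

*The subtree $\mathcal U_a$ meets at most five blocks.* Call a child $b$ incoming if its gate is $b\to a$, and outgoing otherwise. Order the children by gate time, and split the list at the time of the gate joining $a$ to its parent. If $a$ is the root, do not split it.

Take two incoming children $b,b'$ in the same part of the list. Backward walks from them cannot enter $a$, so $Q_b$ and $Q_{b'}$ are available.

In $P_b-P_{b'}$, the walks that end at $a$ cancel. So do those that leave $a$ after both gate times. The surviving walks through $a$ leave it between the two gate times, and so do not use the parent gate.

If the outgoing children between $b$ and $b'$ lie in at most one block, then $P_b-P_{b'}$ is supported on at most four patches. These belong to $b$, $b'$, $a$ and that block. The pair test passes, so $b$ and $b'$ are already in one block. The exchanged test gives the corresponding statement for outgoing children.

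Apply this first to consecutive children of the same direction. It shows that each run of such children lies in one block. Then apply it to children separated by a single run of the opposite direction. In each part of the list, all incoming children therefore share a block, as do all outgoing children. Together with the block of $a$, this makes at most five blocks.

*Contradiction.* If $a$ is the root, then $P_a$ and $Q_a$ are available, so $a$ would have been resolved.

Otherwise, suppose the parent gate points away from $a$. The opposite case follows by exchanging $P$ and $Q$. For each $j\in\mathcal U_a$, backward walks cannot use the parent gate, so $Q_j$ is available. Forward walks through that gate have the same continuations for every $j$. Hence
$$
P_j=P_j^0+\beta_j\chi,\qquad \beta_j\in\{0,\pm1\},
$$
where $P^0_j$ is supported on the five patches and $\chi$ does not depend on $j$.

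If some $\beta_j=0$, a single test resolves $j$, which is impossible. Thus, for all distinct $j,j'\in\mathcal U_a$, the form $P_j-\beta_j\beta_{j'}P_{j'}$ is available and a pair test passes. All of $\mathcal U_a$ then lies in one block, contrary to the choice of $a$.

Only irregular qubits can therefore remain unresolved.

### 4. Completion and running time

Each recorded form $P_k$ is an integer vector with $P_kB=e_k^\top$. By Eq. (1), its reduction modulo 2 is column $k$ of $A$. Likewise, $Q_k$ gives column $k$ of $B$. Step 3 therefore leaves, with error at most $n^{-2}$, the data generated by the missing inputs.

The missing inputs are irregular, and their columns are supported in the cyclic clusters. Suppose these clusters have at most $n_0$ qubits in total. The numbers of possible missing sets, residual models and trial models are then bounded independently of $n$. For all of them simultaneously, the following hold w.h.p.

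- A row involving a missing input has a continuously distributed value of $\xi_i$ or $\zeta_i$, so it is placed in $S$. Every other row is within $n^{-2}$ of its offsets, which rounding recovers.
- The true model is accepted, because its least-squares solution has error $O(n^{-2})$ and $h$ is locally Lipschitz on $\Omega$.
- Every inequivalent model is rejected, because by Lemma 1 its image is almost surely at a positive distance from the exact data.

The total size of the cyclic clusters is bounded in probability. Letting first $n$ and then $n_0$ tend to infinity shows that Step 4 succeeds w.h.p.

The signs of the measured data are correct, since the errors are smaller than their moduli. Step 5 therefore gives every Bloch vector to within $O(1/n)$, up to a flip in $\ker C$. Each $\rho_v$ is recovered with infidelity $O(1/n)$.

The kernel is supported in the cyclic clusters, so $d$ is bounded in probability. Since $\mathrm{Tr}\bar\rho^2\ge2^{-d}$, the estimated mixture has mean fidelity $\mathcal F^*-o(1)$.

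To remove the ambiguity, choose $d$ coordinates on which $\ker C$ projects bijectively. For each such $j$, estimate the signed Pauli string $U\sigma_j^yU^\dagger$, which is known from $A$. Its support lies in a cyclic cluster. Its noisy expectation is $y_j$ times a positive factor of at least $q^{Tn_0}$. Polynomially many shots thus determine these $d$ signs, and hence single out $\rho$.

Finally, Step 1 runs polynomially many tests. Step 2 has at most $2n$ rounds, each with at most $n^5\,5^{5c_1\ln n}$ available forms. Step 4 tries at most $4^{\ln n}(T+1)^{3\sqrt{\ln n}}$ models. The remaining work is linear algebra, so the running time is polynomial. ∎
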